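# Halin's end-faithful spanning tree conjecture at and below the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halin conjectured in 1964 that every connected graph has a spanning tree representing each end exactly once. In the classical counterexamples, an end is necessarily represented too often. We construct a connected graph of order $2^{\aleph_0}$ in which every forest misses an end altogether, indeed an end of degree 1. This graph also has no topological spanning tree. This answers a question of Carmesin and the existence problem of Diestel and Kühn. In the other direction, we prove that under Martin's axiom Halin's conjecture holds for all graphs of order less than $2^{\aleph_0}$, by a tree whose closure is a topological spanning tree. For graphs of order $\aleph_1$, all three problems are therefore independent of ZFC. We also answer a question of Kurkofka and Pitz on topologically end-faithful minors.

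## 1. Introduction

A rooted spanning tree of a graph $G$ is *faithful* to an end $\varepsilon$ if exactly one of its rays starting at the root belongs to $\varepsilon$. It is *end-faithful* if it is faithful to all ends. Halin [11] conjectured that every connected graph has an end-faithful spanning tree.

End spaces are now well understood as abstract spaces. Kurkofka and Pitz [14] represented them by special order trees, Pitz [15] characterised them topologically, and Duzi, Fernandes and Magalhães Júnior [9] determined when two order trees give the same space. Halin's question is whether the ends can be represented by a tree inside the graph itself.

### Previous results

Halin proved his conjecture for countable graphs [11] and for graphs with no subdivided infinite clique [12]. Polat [17] proved it for graphs with no subdivided $\aleph_1$-regular tree. Bürger and Kurkofka [4] extended these results to graphs with a rayless tree-decomposition into normally spanned parts.

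Seymour and Thomas [18] and Thomassen [19] disproved the conjecture. Their graphs have one end, and every spanning tree has too many rays. The graph in [18] also refutes Širáň's conjecture that a connected graph has a rayless spanning tree whenever all its rays are dominated. Komjáth [13] showed that under Martin's axiom every *infinitely connected* graph of order less than $2^{\aleph_0}$ has a rayless spanning tree. Such graphs have only one end.

Three amendments of Halin's conjecture led to further questions.

1. **Fewer ends.** Carmesin [5] proved that every connected graph has a spanning tree faithful to all undominated ends. He asked whether the same holds for the *thin* ends, those of finite degree [5, Question 7.2].
2. **Topological trees.** Diestel and Kühn introduced topological spanning trees, whose arcs may pass through ends, and raised the problem of their existence in arbitrary connected graphs [7, §7].
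3. **Order trees and minors.** Kurkofka and Pitz proved that every connected graph has a $T$-graph as an end-faithful minor, for some semi-special order tree $T$. They asked whether such a minor can also preserve the topology of the end space [14, Open problem 9.2].

### New results

**Theorem A.** *There is a connected graph $\Gamma$ of order $2^{\aleph_0}$ with the following properties.*

1. *For every forest $F\subseteq\Gamma$, some end of $\Gamma$ of degree $1$ contains no ray of $F$.*
2. *$\Gamma$ has no topological spanning tree.*

Theorem A is proved in ZFC and answers the first two questions negatively. It shows that Halin's conjecture remains false even if the tree need not be spanning and may represent each end any number of times.

For an infinite cardinal $\kappa$, the axiom $\mathrm{MA}(\kappa)$ says that every ccc partial order has a filter meeting any $\kappa$ prescribed dense sets. Martin's axiom asserts $\mathrm{MA}(\kappa)$ for all $\kappa<2^{\aleph_0}$.

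**Theorem B.** *Assume $\mathrm{MA}(\kappa)$, and let $G$ be any connected graph of order at most $\kappa$.*

1. *$G$ has an end-faithful spanning tree whose closure is a topological spanning tree.*
2. *$G$ has a rayless spanning tree if and only if every ray of $G$ is dominated.*

This extends Komjáth's theorem from infinitely connected graphs to the full conjectures of Halin and Širáň. Since $\mathrm{MA}(\aleph_0)$ is provable in ZFC, it also contains Halin's theorem for countable graphs.

**Corollary.** *Consider the assertions that every connected graph has (i) an end-faithful spanning tree, (ii) a spanning tree faithful to its thin ends, (iii) a topological spanning tree. Under Martin's axiom, the least order of a counterexample to each is exactly $2^{\aleph_0}$. For graphs of order $\aleph_1$, each is independent of ZFC.*

Indeed, at order $\aleph_1$ all three fail under the continuum hypothesis by Theorem A, and all three hold under $\mathrm{MA}(\aleph_1)$ by Theorem B.

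The third question also has a negative answer.

**Theorem C.** *There is a connected graph of order $\aleph_1$ all of whose topologically end-faithful minors contain a subdivided uncountable clique. None of these minors is a $T$-graph for a semi-special order tree $T$.*

The problem of characterising the graphs of arbitrary order that have an end-faithful spanning tree remains open.

## 2. Conventions

We follow [6]. The *degree* of an end is the maximum number of disjoint rays in it. A vertex $v$ *dominates* a ray $R$ if there are infinitely many $v$–$R$ paths that are disjoint except at $v$. We identify components with their vertex sets, and write $N(D)$ for the set of neighbours of $D$ outside $D$.

A *region* is a connected vertex set $D$ with $N(D)$ finite. If one ray of an end has a tail in a region, then all its rays do, and the end *lives in* that region.

The *star–comb lemma* [6, Lemma 8.2.2] says that for every infinite set $U$ of vertices in a connected graph, there is a subdivided infinite star with all leaves in $U$ or a comb with all teeth in $U$.

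Let $|G|$ be the usual Hausdorff space consisting of the 1-complex of $G$ and its ends. A basic neighbourhood of an end consists of a region $D$ in which it lives, the edges inside $D$, all ends living in $D$, and a half-open initial segment of each edge leaving $D$. A *circle* is a homeomorphic copy of $S^1$. A *topological spanning tree* is an arc-connected subspace of $|G|$ that contains all vertices and ends, contains each edge of which it contains an inner point, and contains no circle. Any two of its points are joined in it by a unique arc.

For a region $D$, let $\widehat D$ consist of $D$, the ends living in $D$, and the inner points of all edges with an endvertex in $D$. We use three standard facts.

* **(T1)** $\widehat D$ is open, and its frontier is $N(D)$.
* **(T2)** An arc between two vertices begins with an edge. A circle contains a vertex, contains two edges at each of its vertices, and contains each edge of which it contains an inner point.
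* **(T3)** A circle containing one edge between a region $D$ and $N(D)$ contains a second such edge.

Fact (T3) holds because, once the inner points of all these edges are deleted from $|G|$, what remains of $\widehat D$ is both open and closed.

## 3. Proof of Theorem A

### The graph

Let $V$ be the set of all finite-to-one functions $s\colon\alpha\to\mathbb N$, where $\alpha$ is a countable ordinal. Write $|s|=\alpha$, and write $s\subseteq t$ if $t$ extends $s$. Then $|V|=2^{\aleph_0}$.

The graph $\Gamma$ has vertex set $V$. Its edges are the pairs $s\subsetneq t$ such that

$$t(|s|)<t(\beta)\qquad\text{for all }\beta\text{ with }|s|<\beta<|t|.$$

This rule is a variant of a construction of Diestel and Leader [8]. Put $[s]=\{t\in V:s\subseteq t\}$.

**Lemma 1.**

1. *If $s\subseteq t$, there is an $s$–$t$ path all of whose vertices $u$ satisfy $s\subseteq u\subseteq t$. In particular, every set $[s]$ is connected, and so is $\Gamma$.*
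2. *If $|s|=\alpha+1$, then $[s]$ is a region, and*
$$N([s])\subseteq\{s{\restriction}\alpha\}\cup\{s{\restriction}\gamma:\gamma<\alpha,\ s(\gamma)<s(\alpha)\}.$$

*Proof.* (1) Suppose $s\ne t$. Let $\gamma$ be the last position at which $t$ attains its minimum on the interval $[|s|,|t|)$. It exists because $t$ is finite-to-one. Then $t{\restriction}\gamma$ extends $s$ and is adjacent to $t$. Repeat this step with $t{\restriction}\gamma$ in place of $t$. The lengths decrease, so we reach $s$ after finitely many steps.

(2) A neighbour of $t\in[s]$ outside $[s]$ has the form $s{\restriction}\gamma$ with $\gamma\le\alpha$. If $\gamma<\alpha$, adjacency gives $s(\gamma)=t(\gamma)<t(\alpha)=s(\alpha)$. There are only finitely many such $\gamma$. ∎

The next lemma uses the classical diagonal argument showing that trees of this kind are not special; compare [1].

**Lemma 2.** *For every map $d\colon V\to\mathbb N$ there are a number $n$, vertices $t_0\subsetneq t_1\subsetneq\cdots$, a finite set $X\subseteq V$, regions $D_0\supseteq D_1\supseteq\cdots$ and an end $\varepsilon$ such that:*

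1. *$d(t_j)=n$ and $X=\{t_j{\restriction}\gamma:\gamma<|t_j|,\ t_j(\gamma)<n\}$ for all $j$;*
2. *$t_j\notin D_j$ and $N(D_j)\subseteq X\cup\{t_j\}$ for all $j$;*
3. *$\bigcap_j\widehat D_j=\{\varepsilon\}$;*
4. *every ray in $\varepsilon$ contains all but finitely many $t_j$.*

*Proof.* Define a sequence $f$ recursively by

$$f(\alpha)=d(f{\restriction}\alpha),$$

for as long as $f{\restriction}\alpha\in V$. Every function $\omega_1\to\mathbb N$ takes some value infinitely often below some countable ordinal. So the recursion stops at a countable ordinal $\lambda$, necessarily a limit. The resulting function $f\colon\lambda\to\mathbb N$ is not finite-to-one, but all its proper initial segments are.

Let $n$ be the least value that $f$ takes infinitely often. The set $Y=\{\gamma<\lambda:f(\gamma)<n\}$ is finite, while $f^{-1}(n)$ is unbounded in $\lambda$. Choose $\alpha_0<\alpha_1<\cdots$ in $f^{-1}(n)$ above all elements of $Y$, and put

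$$t_j=f{\restriction}\alpha_j,\qquad D_j=[f{\restriction}(\alpha_j+1)],\qquad X=\{f{\restriction}\gamma:\gamma\in Y\}.$$

Then (1) holds by construction, and (2) follows from Lemma 1(2).

Concatenating the $t_j$–$t_{j+1}$ paths from Lemma 1(1) gives a ray with a tail in every $D_j$. Let $\varepsilon$ be its end. A vertex lying in every $D_j$ would take the value $n$ infinitely often, so $\bigcap_jD_j=\emptyset$. Thus every finite vertex set avoids one of the connected sets $D_j$, and no other end lives in all of them. This proves (3).

Finally, let $R\in\varepsilon$, and pass to a tail avoiding $X$. For all large $j$, this tail starts outside $D_j$ and later enters $D_j$. By (2) it contains $t_j$. ∎

### Forests miss an end

Let $F\subseteq\Gamma$ be a forest, and choose a root in each of its components. Let $d(v)$ be the distance in $F$ from $v$ to the root of its component, with $d(v)=0$ for $v\notin F$. Then $d$ tends to infinity along every ray of $F$.

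Apply Lemma 2. By (4), any two rays in $\varepsilon$ meet, so $\varepsilon$ has degree 1. By (1) and (4), the map $d$ takes the value $n$ infinitely often on every ray in $\varepsilon$. Hence no such ray lies in $F$. This proves Theorem A(1).

### There is no topological spanning tree

Suppose that $\Theta$ is a topological spanning tree of $\Gamma$. For a vertex $t\neq\emptyset$, let $A_t$ be the arc in $\Theta$ from $t$ to the empty sequence $\emptyset$.

We claim that $A_t$ has a first vertex $x(t)$ outside $[t]$, and that $x(t)\subsetneq t$. By (T2), the arc begins with an edge $tu$. If $u\subsetneq t$, take $x(t)=u$. Otherwise $u$ lies in the region $D=[u{\restriction}(|t|+1)]\subseteq[t]$. By (T1), the part of the arc after $u$ has a first point outside $\widehat D$, and this point lies in $N(D)$. It is not $t$, so it is a proper initial segment of $t$. This proves the claim.

Apply Lemma 2 to the map

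$$d(\emptyset)=0,\qquad d(t)=t(|x(t)|)+1\quad(t\ne\emptyset).$$

For $j\ge1$ we have $t_j(|x(t_j)|)=n-1$, and therefore $x(t_j)\in X$.

Let $A$ be the arc in $\Theta$ from $\emptyset$ to $\varepsilon$, and choose a nontrivial final segment $A'$ that avoids the finite set $X$. By Lemma 2(3), the first point of $A'$ lies outside some $\widehat D_j$. Hence $A'$ meets $N(D_j)$, and so contains $t_j$. Since $t_j\notin\widehat D_{j+1}$, the segment from $t_j$ to $\varepsilon$ likewise contains $t_{j+1}$.

By uniqueness of arcs, $A_{t_{j+1}}$ is an initial segment of $A$ traversed backwards. It therefore reaches the vertex $t_j\notin[t_{j+1}]$ before meeting $X$. This contradicts $x(t_{j+1})\in X$, and Theorem A is proved. ∎

**Remark.** By Lemma 1, $\Gamma$ is a $T$-graph of finite adhesion in the sense of [14]. It therefore has no uncountable clique minor, and all its ends have countable degree [14, Corollaries 4.8 and 5.2]. Moreover, a forest minor of $\Gamma$ lifts, together with its rays, to a forest in $\Gamma$. So no forest is even an end-faithful minor of $\Gamma$.

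## 4. Rayless forests from Martin's axiom

The proof of Theorem B has a local part, given here, and a global part, given in Section 5. Parts (a) and (b) of the following lemma adapt the envelope construction of [14, §3]. Part (c) is in the spirit of Komjáth's theorem [13].

**Lemma 3.** *Let $K$ be a connected vertex set in a graph $G$, with $N(K)$ infinite. There is a nonempty set $B\subseteq K$ with the following properties.*

* **(a)** *Every component of $G[K\setminus B]$ has finite neighbourhood in $G$.*
* **(b)** *Every ray in $G[K]$ that meets $B$ infinitely often is joined to $N(K)$ by infinitely many disjoint paths.*
* **(c)** *Suppose that $|V(G)|\le\kappa$ and $\mathrm{MA}(\kappa)$ holds. For every cofinite $L\subseteq N(K)$, there is a rayless forest in $G$ with vertex set $B\cup L$, each of whose components contains exactly one vertex of $L$.*

*Proof.* We may assume that $V(G)=K\cup N(K)$.

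**Step 1: the set $B$.** A *fan* from a vertex to a set is an infinite family of paths from that vertex to the set, disjoint except at their first vertex. A *fan* from a ray to a set is an infinite family of disjoint paths from the ray to the set. In both cases the paths meet the set only in their last vertex.

An *atom* is a vertex of $K$, or a ray in $G[K]$, that has a fan to $N(K)$. Choose a maximal family $\mathcal A$ of disjoint atoms, and let $Z$ be the union of their vertex sets.

For every finite set $X$, all but finitely many vertices of $Z\cup N(K)$ are joined to $N(K)$ in $G-X$. Indeed, $X$ meets only finitely many members of $\mathcal A$, and cuts off only finitely many vertices from each of them. It follows that

$$\text{a vertex or ray in }G[K]\text{ with a fan to }Z\cup N(K)\text{ is an atom.}\tag{1}$$

To see this, let $X$ be finite, and in the vertex case assume that it omits the given vertex. Some path of the fan avoids $X$ and ends at a vertex joined to $N(K)$ in $G-X$. So the paths of a fan to $N(K)$ can be chosen one at a time.

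Every component $C$ of $G[K\setminus Z]$ has finite neighbourhood. Otherwise, take a spanning tree of $C$ and attach each vertex of $N(C)$ as a leaf. The star–comb lemma gives a vertex or ray in $C$ with a fan to $N(C)$. By (1), this contradicts the maximality of $\mathcal A$.

In particular $Z\neq\emptyset$. As $K$ is connected, every such $C$ has a neighbour in $Z$. Choose a finite connected set $Q_C\subseteq C$ containing a neighbour of every vertex of $N(C)$, and put

$$B=Z\cup\bigcup_C Q_C.$$

A component of $G[K\setminus B]$ lies in some $C$ and has its neighbours in $Q_C\cup N(C)$. This proves (a). A ray in $G[K]$ that meets $B$ infinitely often has no tail in any $C$, so it meets $Z$ infinitely often. Now (b) follows from (1).

**Step 2: countable blocks.** Fix $L$ as in (c), and let $H=G[B\cup L]$.

Every member of $\mathcal A$ has a fan to $L$ in $H$. Indeed, let $X$ be a finite set, omitting the atom if it is a vertex. All but finitely many paths of a fan in $G$ end in $L$, avoid $X$, and avoid the finitely many components $C$ that meet $X$. The last assertion holds because a path entering $C$ must leave through the finite set $N(C)$. Reroute one of these paths through the sets $Q_C$. This gives a walk from the atom to $L$ in $H-X$, so we can again choose a fan one path at a time. Fix a countable such fan for every member of $\mathcal A$.

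Call $W\subseteq V(H)$ *saturated* if it satisfies both of the following:

* if $W$ meets a member of $\mathcal A$, it contains that atom and its fixed fan;
* if $W$ meets $Q_C$, it contains $Q_C\cup N_H(Q_C)$.

Unions of saturated sets are saturated, every vertex lies in a countable saturated set, and the singletons of $L$ are saturated. Choose countable saturated sets $Y_\alpha$ $(\alpha<\theta)$ covering $V(H)$, listing the singletons of $L$ first. Put

$$W_\alpha=\bigcup_{\beta<\alpha}Y_\beta,\qquad A_\alpha=Y_\alpha\setminus W_\alpha,\qquad E_\alpha=Y_\alpha\cap W_\alpha\cap(Z\cup L).$$

The sets $A_\alpha$ are disjoint and cover $V(H)$. All $A_\alpha$ and $E_\alpha$ are countable.

A member of $\mathcal A$ that meets $A_\alpha$ is contained in $A_\alpha$, and in this case $L\subseteq W_\alpha$. Each path of its fan runs in $A_\alpha$ until it first meets $W_\alpha$. The vertex at which it does so lies in no $Q_C$, since otherwise the preceding vertex would also lie in $W_\alpha$. So that vertex belongs to $E_\alpha$.

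Call a connected subset of $A_\alpha$ *large* if it has infinitely many neighbours in $E_\alpha$. The truncated fans show:

$$\begin{gathered}\text{for finite }X,\text{ all but finitely many vertices of }Z\cap A_\alpha\\ \text{lie in large components of }H[A_\alpha\setminus X].\end{gathered}\tag{2}$$

For $X=\emptyset$ there are no exceptional vertices.

**Step 3: a ccc partial order.** A *condition* is a triple $(S,\pi,\rho)$, with $S\subseteq V(H)$ finite, $\pi\colon S\setminus L\to S$ and $\rho\colon S\to\mathbb N$, such that for every $\alpha$:

* **(P1)** if $v\in(S\cap A_\alpha)\setminus L$, then $\pi(v)$ is a neighbour of $v$ in $A_\alpha\cup E_\alpha$, and $\rho(\pi(v))>\rho(v)$;
* **(P2)** every vertex of $(Z\cap A_\alpha)\setminus S$ lies in a large component of $H[A_\alpha\setminus S]$.

We think of $\pi(v)$ as the parent of $v$ and of $\rho(v)$ as its rank. Conditions are ordered by extension. The empty triple is a condition.

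Consider uncountably many conditions. By the $\Delta$-system lemma, we may assume that their finite supports $\{\alpha:S\cap A_\alpha\ne\emptyset\}$ pairwise intersect in the same set $\Delta$. By (P1), there are only countably many possibilities for the restrictions of $S$, $\pi$ and $\rho$ to $\bigcup_{\alpha\in\Delta}A_\alpha$. So two of the conditions have the same restrictions. On each $A_\alpha$, their union agrees with one of them, and hence it is a condition. Thus the order is ccc.

**Step 4: density.** We prove the following by induction on $\alpha$.

> Given a condition $(S,\pi,\rho)$, a vertex $z\in((Z\cup L)\cap A_\alpha)\setminus S$ and $m\in\mathbb N$, some extension contains $z$, gives it rank at least $m$, and has all its new vertices in $W_\alpha\cup A_\alpha$.

If $z\in L$, simply add it with rank $m$. Otherwise let $J$ be the component of $H[A_\alpha\setminus S]$ containing $z$. It is large, so some $y\in J$ has a neighbour $u\in E_\alpha\setminus S$. Choose a $y$–$z$ path $P$ in $J$.

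By (2), only finitely many vertices of $Z$ lie in components of $J-P$ that are not large. Each of these components has a neighbour on $P$. Hence $P$ extends to a finite tree $Q$ in $J$ that contains all those vertices of $Z$ and avoids every large component of $J-P$. Root $Q$ at $y$, and give its vertices ranks that are at least $m$ and increase strictly towards $y$.

The vertex $u$ lies in $(Z\cup L)\cap A_\beta$ for some $\beta<\alpha$. By induction, extend the given condition so that $u$ receives a rank greater than that of $y$, adding only vertices of $W_\alpha$. Then add $Q$ with its ranks and its parent map, and set $\pi(y)=u$. This preserves (P1), and the choice of $Q$ preserves (P2). The induction is complete.

**Step 5: the forest.** By $\mathrm{MA}(\kappa)$, there is a filter of conditions whose union contains every vertex of $Z\cup L$. The vertices of this union, with the edges $v\pi(v)$, form a graph $F_0$.

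Ranks increase along $\pi$, and each condition is finite and closed under $\pi$. So iterating $\pi$ takes every vertex to $L$. Thus $F_0$ is a forest with exactly one vertex of $L$ in each component. Ranks decrease strictly away from these roots, so $F_0$ is rayless.

Every component of $H-V(F_0)$ lies in some $Q_C$, so it is finite and has a neighbour in $F_0$. Attach a spanning tree of each such component to $F_0$ by one edge. The resulting forest proves (c). ∎

## 5. Proof of Theorem B(1)

Assume $\mathrm{MA}(\kappa)$. Let $G$ be connected, of order at most $\kappa$, and fix a vertex $r$.

### 5.1. Cells

We use a variant of the partition trees of [3, 14]. By recursion on $\alpha<\omega_1$ we define the *cells of level $\alpha$*, and for each cell $K$ a nonempty *base* $B(K)\subseteq K$.

Let $V_\alpha$ be the union of the bases of all cells of level less than $\alpha$. The cells of level $\alpha$ are the components of $G-V_\alpha$. Their bases are chosen as follows.

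* The cell $V(G)$ of level $0$ has base $\{r\}$.
* A *successor cell* $D$, of level $\beta+1$, is a component of $G[D^-\setminus B(D^-)]$ for a unique cell $D^-$ of level $\beta$. Choose an edge $e_D=p_Dr_D$ with $p_D\in B(D^-)$ and $r_D\in D$. Put $B(D)=\{r_D\}$.
* A *limit cell* $K$, of limit level $\lambda$, has infinite neighbourhood. Otherwise $N(K)\subseteq V_\beta$ for some $\beta<\lambda$. Then $K$ would already be a cell of level $\beta$, and so would meet $V_{\beta+1}$, which is impossible. Choose $B(K)$ by Lemma 3.

Two cells that meet are comparable under inclusion, and the one of higher level is strictly smaller. A cell of level $\alpha$ lies in exactly one cell of each lower level. So the cells form an order tree under reverse inclusion. Their bases are disjoint, so there are at most $\kappa$ cells.

**(C1)** *Every neighbour of a cell $K$ lies in the base of a cell properly containing $K$.*

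Such a neighbour lies in the base of a cell $M$ of some lower level $\beta$. The connected set $K$ avoids $V_\beta$ and has a neighbour in $M$, so $K\subseteq M$.

**(C2)** *Successor cells are regions. If $K$ is a limit cell and $M\supsetneq K$ is a cell, then $N(K)\setminus M$ is finite.*

The first assertion follows by induction, using Lemma 3(a) when $D^-$ is a limit cell. For the second, take a successor cell $D$ with $K\subseteq D\subseteq M$. Then $N(K)\setminus M\subseteq N(D)$.

**(C3)** *Every chain of cells is countable.*

Otherwise there is a chain $(K_\alpha)_{\alpha<\omega_1}$ with $K_\alpha$ of level $\alpha$. Choose successor ordinals $\alpha_0<\alpha_1<\cdots$ for which the sets $N(K_{\alpha_j})$ all have the same finite size $m$, and let $\lambda=\sup_j\alpha_j$. Any $m+1$ vertices of the infinite set $N(K_\lambda)$ lie in some $V_{\alpha_j}$, and hence in $N(K_{\alpha_j})$. This is a contradiction.

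By (C3), no vertex lies in a cell of every level. So the bases partition $V(G)$. Write $K(v)$ for the cell whose base contains $v$. It is the smallest cell containing $v$.

Baumgartner, Malitz and Reinhardt [2] proved that, under $\mathrm{MA}(\kappa)$, every order tree of size at most $\kappa$ with no uncountable chain is a union of countably many antichains. We may therefore fix a map

$$i\colon\{\text{cells}\}\to\mathbb N$$

that is injective on every chain.

### 5.2. The spanning tree

Let $K$ be a limit cell. Only finitely many cells $M\supsetneq K$ satisfy $i(M)<i(K)$. Choose a cell $g(K)\supsetneq K$ that is properly contained in all of them. By (C2), the set $L_K=N(K)\cap g(K)$ is cofinite in $N(K)$. Let $F_K$ be a rayless forest on $B(K)\cup L_K$ as in Lemma 3(c).

We give every vertex other than $r$ a *parent*.

* For a successor cell $D$, the parent of $r_D$ is $p_D$.
* For a limit cell $K$, the parent of $v\in B(K)$ is the next vertex on the path in $F_K$ from $v$ to $L_K$. This parent lies in $g(K)$.

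If $u$ is the parent of $v$, then $K(u)\supseteq K(v)$ by (C1). Following parents, we leave each base other than $\{r\}$ after finitely many steps and enter a base of lower level. So we reach $r$ after finitely many steps. The edges from vertices to their parents therefore form a spanning tree $T$ rooted at $r$.

**Lemma 4.** *Let $D$ be a successor cell. Every edge of $T$ between $D$ and $N(D)$, other than $e_D$, joins a vertex $v\in D$ to its parent, and $i(K(v))<i(D^-)$.*

*Proof.* If the parent of a vertex lies in $D$, then so does the vertex itself. So the endvertex $v$ of the edge in $D$ is the child. As $v\ne r_D$, the cell $K=K(v)$ is properly contained in $D$.

If $K$ were a successor cell, the parent of $v$ would lie in $K^-\subseteq D$. So $K$ is a limit cell. If $i(D^-)<i(K)$, then $K\subseteq g(K)\subsetneq D^-$, which implies $g(K)\subseteq D$. Again the parent of $v$ would lie in $D$. Since $i$ is injective on chains, $i(K)<i(D^-)$. ∎

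### 5.3. The rays of $T$

A *thread* is a nonempty chain $\sigma$ of cells that has no smallest member and contains every cell containing one of its members. Put

$$U_\sigma=\bigcup_{K\in\sigma}B(K).$$

This set is closed under taking parents.

A *gate* of $\sigma$ is a successor cell $D\in\sigma$ such that $i(M)>i(D^-)$ for all $M\in\sigma$ with $M\subseteq D$.

**(G1)** *For every $K\in\sigma$ there is a gate $D\subsetneq K$ with $i(D^-)\le i(K)$.*

Choose $M\in\sigma$ with $M\subseteq K$ and $i(M)$ minimum. Let $D$ be the member of $\sigma$ on the next level.

**(G2)** *If $D$ is a gate and $v\in D\cap U_\sigma$, then the path in $T$ from $v$ to $r$ stays in $D\cap U_\sigma$ until it leaves $D$ through $e_D$. In particular, $D\cap U_\sigma$ is connected.*

The path stays in $U_\sigma$. By Lemma 4 and the definition of a gate, it cannot leave $D$ through any other edge.

A *rooted ray* is a ray $R=v_0v_1\ldots$ in $T$ with $v_0=r$. The cells $K(v_j)$ form a decreasing sequence. This sequence is not eventually constant, because the forests $F_K$ are rayless. So the cells meeting $R$ form a thread $\sigma(R)$. Each of them contains a tail of $R$, and $V(R)\subseteq U_{\sigma(R)}$.

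**Lemma 5.** *For every thread $\sigma$ there is exactly one rooted ray $R_\sigma$ with $\sigma(R_\sigma)=\sigma$. It contains $e_D$ for every gate $D$ of $\sigma$.*

*Proof.* If $D'\subseteq D$ are gates, then by (G2) the path in $T$ from $r$ to $r_{D'}$ contains $e_D$. There are infinitely many gates by (G1). So the union of these paths is a rooted ray $R_\sigma$. It lies in $U_\sigma$ and meets every gate, whence $\sigma(R_\sigma)=\sigma$.

Any rooted ray with thread $\sigma$ meets $D\cap U_\sigma$ for every gate $D$. By (G2) it contains every such $e_D$, so it equals $R_\sigma$. ∎

### 5.4. The tree is end-faithful

Equivalent rays have tails in the same successor cells, since these are regions. A thread is determined by its successor cells. By Lemma 5, each end therefore contains at most one rooted ray.

Now let $R$ be any ray in $G$. Let $\sigma$ consist of the successor cells that contain a tail of $R$, together with all cells containing them. If a non-limit cell contains a tail of $R$, then so does a cell of the next level, because only one vertex is removed. Hence $\sigma$ is a thread. We show that $R$ is equivalent to $R_\sigma$.

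Let $X$ be a finite vertex set, and pass to a tail of $R$ avoiding $X$. By (G1), there is a gate $D$ such that $D\cap U_\sigma$ avoids $X$. This set is connected and contains a tail of $R_\sigma$. So it suffices to join $R$ to $D\cap U_\sigma$ in $G-X$.

If $R$ meets $U_\sigma$ infinitely often, it meets $D\cap U_\sigma$, because it has a tail in $D$.

Otherwise, pass to a tail of $R$ avoiding $U_\sigma$. By (C1), $R$ now avoids $N(M)$ for every $M\in\sigma$, and so lies in every $M\in\sigma$. By (C3), the levels of the members of $\sigma$ form a countable limit ordinal $\lambda$. Thus $R$ lies in a cell $K$ of level $\lambda$, and $\sigma$ consists exactly of the cells properly containing $K$.

No component of $G[K\setminus B(K)]$ contains a tail of $R$, since such a component would be a member of $\sigma$ of level $\lambda+1$. So $R$ meets $B(K)$ infinitely often. By Lemma 3(b), there are infinitely many disjoint paths from $R$ to $N(K)$. By (C1) and (C2), all but finitely many of them end in $D\cap U_\sigma$. One of these avoids $X$, as required.

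Thus $T$ is end-faithful.

### 5.5. The closure is a topological spanning tree

The closure of $T$ in $|G|$ consists of $T$ and all ends of $G$. Every end is the limit of a ray of $T$, so this closure is path-connected, and hence arc-connected.

Suppose that it contains a circle $O$. Choose a vertex $v$ of $O$ with $i(K(v))$ minimum. By (T2), every vertex of $O$ is joined to one of its children by an edge of $O$. So there is a rooted ray $R_\sigma$ through $v$ whose tail from $v$ lies in $O$.

By (G1), $\sigma$ has a gate $D\subsetneq K(v)$ with $i(D^-)\le i(K(v))$. Neither $v$ nor any of its ancestors lies in $D$. Hence the edge $e_D$ of $R_\sigma$ comes after $v$ and belongs to $O$.

By (T3), $O$ contains another edge between $D$ and $N(D)$. By Lemma 4, its endvertex $w\in D$ satisfies

$$i(K(w))<i(D^-)\le i(K(v)).$$

This contradicts the choice of $v$, and Theorem B(1) is proved. ∎

**Remark.** Martin's axiom was used exactly twice: to find the forests $F_K$ and to find the map $i$. In a $T$-graph of finite adhesion, one can take the up-closures of the nodes as cells and the nodes as bases. The forests then exist trivially. So in $\Gamma$ the only obstruction to this construction is that the order tree is not special.

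The same observation shows in ZFC that every uniform $T$-graph has an end-faithful spanning tree, since its order tree is special [14, Theorem 4.6]. By the representation theorem of [14], some uniform $T$-graph has the same end space as $\Gamma$. The failure in Theorem A therefore cannot be detected from the end space.

## 6. Proof of Theorem B(2)

If $G$ has a rayless spanning tree, apply the star–comb lemma in that tree to the vertex set of a ray of $G$. This yields a vertex dominating the ray.

Conversely, assume that every ray is dominated. We combine Lemma 3 with a recursion similar to that of [16]. We construct rayless trees $T_0\subseteq T_1\subseteq\cdots$, starting from a single vertex $r$, such that all components of $G-V(T_n)$ are regions.

To obtain $T_{n+1}$, do the following for each component $D$ of $G-V(T_n)$.

1. Choose $x_D\in N(D)$ that entered the tree at the earliest stage. Let $L$ be the set of its neighbours in $D$, and add all edges from $x_D$ to $L$.
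2. For each component $K$ of $G[D\setminus L]$ with infinite neighbourhood, the set $N(K)\cap L$ is cofinite in $N(K)$. Add a forest from Lemma 3(c) with this set of roots.

We have attached disjoint rayless trees to $T_n$ by single edges, so $T_{n+1}$ is a rayless tree. By Lemma 3(a), the components of $G-V(T_{n+1})$ are regions.

We claim that there is no infinite sequence $D_0\supseteq D_1\supseteq\cdots$ with each $D_n$ a component of $G-V(T_n)$. Suppose there is one. The set $N(D_{n+1})$ consists of vertices of $N(D_n)\setminus\{x_{D_n}\}$ and of vertices new in $T_{n+1}$. Since we always choose an earliest vertex,

$$N(D_n)\cap N(D_m)=\emptyset\qquad\text{whenever }n\ge m+|N(D_m)|.$$

So each vertex lies in only finitely many of the sets $N(D_n)$. It follows that $\bigcap_nD_n=\emptyset$. Otherwise, since $G$ is connected, this intersection would have a neighbour, which would lie in $N(D_n)$ for all large $n$.

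Choose $v_n\in D_n$, and join $v_n$ to $v_{n+1}$ by a path in $D_n$. The union of these paths is infinite, connected and locally finite, so it contains a ray. This ray has a tail in every $D_n$. A vertex dominating it must lie in $D_n\cup N(D_n)$ for every $n$, which is impossible. This proves the claim.

Let $T=\bigcup_nT_n$. A vertex outside $T$ would define a sequence as in the claim. So would a ray of $T$ starting at $r$, because it leaves each rayless tree $T_n$ and never returns. Hence $T$ is a rayless spanning tree. ∎

## 7. Proof of Theorem C

We recall the definitions from [14]. Let $H$ be a minor of $G$. A ray $h_0h_1\ldots$ of $H$ *tracks* a ray of $G$ if the latter has a subsequence whose $k$th vertex lies in the branch set of $h_k$. Tracking induces a map from the ends of $H$ to the ends of $G$. The minor is *end-faithful* if this map is a bijection, and *topologically end-faithful* if it is a homeomorphism.

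Let $G$ consist of an independent set $\omega_1$ and disjoint new rays $R_e$, one for each two-element set $e\subseteq\omega_1$. Join the first vertex of $R_e$ to both elements of $e$.

The ends of $G$ are the ends $\varepsilon_e$ of the rays $R_e$ and one further end $\varepsilon_\infty$, whose rays meet $\omega_1$ infinitely often. A finite set separates $\varepsilon_e$ from $\varepsilon_\infty$ only if it meets $R_e$ or contains $e$. So every neighbourhood of $\varepsilon_\infty$ contains all but finitely many $\varepsilon_e$.

Let $H$ be a topologically end-faithful minor of $G$, with corresponding ends $\eta_e$ and $\eta_\infty$. For $u\in\omega_1$, let $h(u)$ be the vertex of $H$ whose branch set contains $u$, if there is one.

At most one branch set meets $R_e$ without being contained in it. Hence a ray of $\eta_e$ has a tail in some component $C_e$ of the subgraph of $H$ induced by the branch sets contained in $R_e$. The sets $C_e$ are disjoint. Every neighbour of $C_e$ in $H$ has the form $h(u)$ with $u\in e$. Moreover,

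$$\text{for every finite }Y\subseteq V(H),\text{ only finitely many }e\text{ satisfy }N_H(C_e)\subseteq Y.\tag{3}$$

Otherwise infinitely many $C_e$ would be distinct components of $H-Y$, and a neighbourhood of $\eta_\infty$ would omit infinitely many $\eta_e$.

Apply (3) with $|Y|\le1$. It shows that $h$ is defined at all but finitely many points and is finite-to-one. It also shows that, for each $u$ in the domain of $h$, the set

$$\Phi(u)=\{v\ne u:N_H(C_{\{u,v\}})\subseteq\{h(u)\}\}$$

is finite.

Restrict to an uncountable set on which $h$ is defined and injective. The free set theorem for finite set mappings [10] gives an uncountable subset $I$ such that $v\notin\Phi(u)$ for all distinct $u,v\in I$. For such $u$ and $v$, the set $C_{\{u,v\}}$ is adjacent to both $h(u)$ and $h(v)$. So $H$ contains a subdivided uncountable clique with branch vertices $h(u)$, $u\in I$.

Finally, suppose that $H$ is a $T$-graph with $T$ semi-special, meaning that the successor nodes of $T$ form a countable union of antichains. Then all chains of $T$ are countable, so two of the branch vertices are incomparable. In a $T$-graph, incomparable vertices are separated by their common predecessors [14, Lemma 2.3], and here these form a countable set. But the two branch vertices are joined by uncountably many internally disjoint paths, a contradiction. ∎
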